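\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\H{\mathcal H}
\def\M{\mathcal M}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Higher integrability from the density bounds]{Higher integrability for Mumford--Shah minimizers\\ from the density bounds alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in every dimension, of the theorem of De Philippis and Figalli on the higher integrability of the gradient of Mumford--Shah minimizers. From the regularity theory it uses only the upper and lower density bounds. Neither the $\eps$-regularity theorem nor porosity is needed.
\end{abstract}

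\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, let $K\subset\Omega$ be relatively closed, and let $u\in W^{1,2}(\Omega\setminus K)$. The \emph{Mumford--Shah energy} of this pair in a ball $B\Subset\Omega$ is
\[
MS(u,K)[B]:=\int_{B\setminus K}|\nabla u|^2+\H^{n-1}(K\cap B).
\]
We call $(u,K)$ a \emph{local minimizer}, and write $(u,K)\in\M(\Omega)$, if $MS(u,K)[B]\le MS(v,H)[B]$ for every such ball and every pair $(v,H)$ of the same kind that agrees with $(u,K)$ outside $B$. The following question goes back to \cite{DeG}.

\smallskip
\textbf{Conjecture (De Giorgi):} \textit{The gradient of a local minimizer is locally integrable to some power larger than $2$.}
\smallskip

De Lellis and Focardi \cite{DLF} settled the planar case, and De Philippis and Figalli \cite{DPF} the general one. The proof in \cite{DPF} starts from a porosity theorem \cite{Rig,MS}, itself built on the $\eps$-regularity theorem \cite{AFPpaper}: every ball centered on $K$ contains a ball of comparable size in which $K$ is a $C^{1,\alpha}$ graph. Boundary estimates for the Neumann problem bound $\nabla u$ in these balls, and an inductive covering construction concludes. Labourie and Milakis \cite{LM} streamlined the covering, and Piontek and Schmidt \cite{PS} extended the result to almost-minimizers. Both works keep the same ingredients. (The recently announced solutions \cite{Dea,OAI} of the Mumford--Shah conjecture concern $n=2$.)

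In this note we show that these ingredients can all be dispensed with. We prove the main result of \cite{DPF} without ever showing that $K$ is regular at a single point.

\begin{theorem}\label{thm:main}
There are constants $\bar C>0$ and $\bar\gamma>1$, depending only on $n$, such that every $(u,K)\in\M(B_2)$ satisfies
\[
\int_{B_{1/2}\setminus K}|\nabla u|^{2\bar\gamma}\le\bar C.
\]
\end{theorem}

The main new point is a Caccioppoli inequality for the truncated distance of $u$ from \emph{two} constants (Lemma \ref{lem:cacc}). Apart from textbook facts on harmonic functions and sets of finite perimeter, we use only the density bounds that underlie the existence theory \cite{DCL}. One step is by compactness, so our constants are not explicit.

Several ideas are borrowed. The competitor in Lemma \ref{lem:cacc} is modeled on the elimination lemmas for minimal partitions, see \cite{Leo}. That $K$ is flat at most places and scales is due to David and Semmes \cite{DS}. We obtain what we need of this by counting intersections with lines, adapting the non-monotonicity method of \cite{CKN,NY,FOR}. Energy decay through a limiting Neumann problem appears, under other hypotheses, in \cite{AFPpaper,Lem}. Our treatment of the bad scales is a version of the John--Nirenberg argument \cite{JN}, and the very last step is as in \cite{DPF}.

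\section{Preliminaries}

We assume $n\ge2$.\footnote{If $n=1$, Proposition \ref{prop}(i)--(ii) shows that either $u'=0$ in $B_1\setminus K$, or $u$ is affine in $B_1$ with bounded slope.} The letter $C$ denotes dimensional constants. As usual we discard the points near which $K$ is $\H^{n-1}$-negligible; $u$ extends across them and the energy does not change. We set $\nabla u:=0$ on $K$, and
\[
\sigma(E):=\H^{n-1}(K\cap E),\qquad d(z):=\dist(z,K).
\]
Minimality is preserved by the rescaling $(u,K)\mapsto\big(r^{-1/2}u(x+r\,\cdot),(K-x)/r\big)$. The next proposition contains everything we take from the theory of minimizers.

\begin{proposition}\label{prop}
There is a dimensional constant $C_0$ such that, if $(u,K)\in\M(\Omega)$ and $B_r(x)\Subset\Omega$, then:
\begin{enumerate}
\item[(i)] $\int\nabla u\cdot\nabla\phi=0$ for all $\phi\in W^{1,2}(\Omega\setminus K)$ vanishing outside $B_r(x)$. In particular, $u$ is harmonic in $\Omega\setminus K$.
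\item[(ii)] $\int_{B_r(x)}|\nabla u|^2+\sigma(B_r(x))\le C_0r^{n-1}$.
\item[(iii)] If $x\in K$, then $\sigma(B_r(x))\ge r^{n-1}/C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), compare with $(u+t\phi,K)$. For (ii), replace $u$ by a constant in a ball \cite[Lemma 7.19]{AFP}. Statement (iii) is the density lower bound of \cite{DCL}, see \cite[Theorem 7.21]{AFP}.
\end{proof}

Let $B_{\rho+2t}\Subset\Omega$. By (iii), $\sigma(B_{2t}(z))\ge t^{n-1}/C_0$ whenever $z\in B_\rho$ and $d(z)<t$. Hence Fubini's theorem gives, for $f\ge0$,
\begin{equation}\label{eq:tube}
\int_{B_\rho\cap\{d<t\}}f\le C_0t^{1-n}\int_{B_{\rho+2t}}\Big(\int_{B_{2t}(x)\cap B_\rho}f\Big)\,d\sigma(x).
\end{equation}

For $z\notin K$ and $\xi\in S^{n-1}$, let $\ell(z,\xi)$ be the length of the shortest segment through $z$, parallel to $\xi$, with both endpoints in $K$ (and $\ell=\infty$ if there is none). For $x\in K$ we define the scale invariant quantity
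\[
\kappa(x,r):=\frac1{r^n}\int_{B_r(x)}\Big(d(z)|\nabla u(z)|^2+\int_{S^{n-1}}\mathbf 1_{\{\ell(z,\xi)\le2r\}}\,d\xi\Big)\,dz,
\]
which depends only on $(u,K)$ in $B_{3r}(x)$. It is small at most places and scales:

\begin{lemma}[A Carleson estimate]\label{lem:carl}
If $(u,K)\in\M(\Omega)$, $B_{4R}(x_0)\Subset\Omega$ and $0<\theta\le1/2$, then
\[
\int_{B_R(x_0)}\sum_{i\ge0}\kappa(x,\theta^iR)\,d\sigma(x)\le CR^{n-1}.
\]
\end{lemma}

\begin{proof}
Let $x_0=0$. For $z\in B_{2R}$ and $r\le R$ we have $\sigma(B_r(z))\le C_0r^{n-1}\mathbf 1_{\{d(z)<r\}}$. Moreover, the sum of $1/r$ over the radii $r=\theta^iR\ge t$ is at most $2/t$. So, by Fubini's theorem, the left hand side is at most
\[
2C_0\int_{B_{2R}}|\nabla u|^2+4C_0\int_{S^{n-1}}\int_{B_{2R}}\frac{\mathbf 1_{\{\ell(z,\xi)\le2R\}}}{\ell(z,\xi)}\,dz\,d\xi.
\]
Suppose a line parallel to $\xi$ meets $K\cap B_{4R}$ in $N$ points. The integral of the last integrand along this line is at most $N$, since each gap between consecutive points contributes at most $1$. The integral of $N$ over all lines parallel to $\xi$ is at most $C\sigma(B_{4R})$, by Eilenberg's inequality \cite[Theorem 7.7]{Mat}. We conclude by Proposition \ref{prop}(ii).
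\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We measure how far $u$ is from taking two well separated values by the scale invariant excess
\[
Y(x,r):=\inf_{|a-b|\ge4\sqrt r}\ \frac1{r^{n+1}}\int_{B_r(x)}\min\big\{|u-a|^2,|u-b|^2,r\big\}.
\]
Directly from the definition,
\begin{equation}\label{eq:growth}
Y\le|B_1|,\qquad Y(y,s)\le(r/s)^{n+1}\,Y(x,r)\quad\text{if }B_s(y)\subset B_r(x).
\end{equation}

The plan is as follows. The excess controls the Dirichlet energy (Lemma \ref{lem:cacc}). Where $\kappa$ is small, $K$ is close to a hyperplane (Lemma \ref{lem:flat}), and the excess is halved on passing to a smaller ball (Lemma \ref{lem:decay}). We do not try to prove that this situation persists at the next scale. At a bad scale the excess grows at most by a fixed factor, and bad scales are rare by Lemma \ref{lem:carl}. So a small power of the excess decays geometrically on average over $K$, which is enough.

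\begin{lemma}[A Caccioppoli inequality]\label{lem:cacc}
Let $(u,K)\in\M(\Omega)$, $B_1\Subset\Omega$, $a,b\in\R$, and $g:=\min\{|u-a|,|u-b|,1\}$. Then
\begin{align}
\int_{B_{1/2}}|\nabla u|^2+|D(g^2)|(B_{1/2})&\le C\int_{B_1}g^2&&\text{if }|a-b|\ge4,\label{eq:two}\\
\sigma(B_{1/2})&\le C\int_{B_1}g^2&&\text{if }a=b.\label{eq:one}
\end{align}
Here $|D(g^2)|$ is the total variation of $g^2$, jumps included.
\end{lemma}

\begin{proof}
Fix $1/2\le r<R\le1$ and a cut-off $\eta\in C_c^\infty(B_R;[0,1])$ with $\eta=1$ on $B_{(r+R)/2}$ and $|\nabla\eta|\le C/(R-r)$. Choose a $1$-Lipschitz function $\psi:\R\to[-1,1]$ with $\psi(t)=t-c$ whenever $c\in\{a,b\}$ and $|t-c|\le1$. Set $w:=u-\eta\,\psi(u)$. Since $|\psi(u)|\le g$,
\begin{equation}\label{eq:Gamma}
\Gamma:=\int_{B_R\setminus B_r}|\nabla w|^2\le8\int_{B_R\setminus B_r}|\nabla u|^2+\frac C{(R-r)^2}\int_{B_1}g^2.
\end{equation}
For $s\in(0,1)$ and $c\in\{a,b\}$ define
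\begin{gather*}
E_c:=\{z\in B_1\setminus K:|u(z)-c|<s\},\qquad Z_s:=B_1\setminus(E_a\cup E_b),\\
\Sigma_s:=\{z\in B_1\setminus K:g(z)=s\}.
\end{gather*}
The set $E_c$ is open, and $w=c$ on $E_c\cap B_{(r+R)/2}$. The boundaries of $E_a,E_b,Z_s$ in $B_1$ lie in $K\cup\Sigma_s$, so by the coarea formula these sets have finite perimeter for a.e.\ $s$. Fix such an $s$. In Steps 1 and 2 we assume $|a-b|\ge4$.

\medskip\noindent\textit{Step 1.} We claim that, for $c\in\{a,b\}$ and a.e.\ $\rho\in(r,\frac{r+R}2)$,
\begin{equation}\label{eq:comp}
\int_{B_\rho}|\nabla u|^2+\sigma(B_\rho)\le P(E_c;B_\rho)+\H^{n-1}(Z_s\cap\partial B_\rho)+\Gamma.
\end{equation}
By symmetry let $c=a$. Given a smooth open set $F$, let $v:=a$ in $B_\rho\cap F$, $v:=b$ in $B_\rho\setminus F$, and $v:=w$ outside $B_\rho$. This function is locally constant in the open set $G:=(E_a\cap F)\cup(E_b\setminus\overline F)$ near $\partial B_\rho$. Hence it forms an admissible pair with the closed set
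\[
H:=(K\setminus B_\rho)\cup(\partial F\cap B_\rho)\cup(\partial B_\rho\setminus G).
\]
Since $\partial B_\rho\setminus G\subset Z_s\cup(E_a\triangle F)\cup\partial F$, minimality in $B_R$ gives
\[
\int_{B_\rho}|\nabla u|^2+\sigma(B_\rho)\le\H^{n-1}(\partial F\cap\overline B_\rho)+\H^{n-1}\big((Z_s\cup(E_a\triangle F))\cap\partial B_\rho\big)+\Gamma.
\]
Now take smooth open sets $F_k$ with $|F_k\triangle E_a|\to0$ and $P(F_k)\to P(E_a)$ \cite[Theorem 3.42]{AFP}. Along a subsequence, for a.e.\ $\rho$, we have $\H^{n-1}(\partial F_k\cap\overline B_\rho)\to P(E_a;B_\rho)$ and $\H^{n-1}((E_a\triangle F_k)\cap\partial B_\rho)\to0$. This proves \eqref{eq:comp}.

\medskip\noindent\textit{Step 2.} At a point of both reduced boundaries $\partial^*E_a$ and $\partial^*E_b$, the set $Z_s$ has density zero. So no point belongs to all three of $\partial^*E_a$, $\partial^*E_b$, $\partial^*Z_s$, and therefore
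\[
P(E_a;B_\rho)+P(E_b;B_\rho)+P(Z_s;B_\rho)\le2\sigma(B_\rho)+3\H^{n-1}(\Sigma_s\cap B_\rho).
\]
We add to this the two inequalities \eqref{eq:comp}. The terms $\sigma(B_\rho)$ and $P(E_c;B_\rho)$ cancel, and averaging in $\rho$ we get
\[
2\int_{B_r}|\nabla u|^2+P(Z_s;B_r)\le3\H^{n-1}(\Sigma_s\cap B_R)+\frac{4|Z_s|}{R-r}+2\Gamma.
\]
Multiply by $2s$ and integrate over $s\in(0,1)$. As $Z_s=\{g\ge s\}\cap B_1$ up to a null set, the coarea formula yields
\[
2\int_{B_r}|\nabla u|^2+|D(g^2)|(B_r)\le6\int_{B_R}g|\nabla u|+\frac4{R-r}\int_{B_1}g^2+2\Gamma.
\]
Let $f(r):=\int_{B_r}|\nabla u|^2+|D(g^2)|(B_r)$. This is finite for $r\le1$, because $P(Z_s;B_1)\le\sigma(B_1)+\H^{n-1}(\Sigma_s)$. Using $6g|\nabla u|\le|\nabla u|^2+9g^2$ and \eqref{eq:Gamma}, we find
\begin{equation}\label{eq:hole}
f(r)\le C\big(f(R)-f(r)\big)+\frac C{(R-r)^2}\int_{B_1}g^2.
\end{equation}
Thus $f(r)\le\vartheta f(R)+(R-r)^{-2}\int_{B_1}g^2$ for all $1/2\le r<R\le1$, with $\vartheta=C/(C+1)<1$. By the standard iteration lemma \cite[Lemma 6.1]{Giu} this implies $f(1/2)\le C\int_{B_1}g^2$, which is \eqref{eq:two}.

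\medskip\noindent\textit{Step 3.} If $a=b$, the competitor of Step 1 with $F=\R^n$ has $H=(K\setminus B_\rho)\cup(Z_s\cap\partial B_\rho)$, and gives \eqref{eq:comp} without the perimeter term. Averaging in $\rho$ and $s$ as before, we obtain \eqref{eq:hole} for $f(r):=\int_{B_r}|\nabla u|^2+\sigma(B_r)$, and \eqref{eq:one} follows.
\end{proof}

By scaling and Proposition \ref{prop}(iii), for $x\in K$ and $B_r(x)\Subset\Omega$ the lemma gives
\begin{gather}
\int_{B_{r/2}(x)}|\nabla u|^2\le Cr^{n-1}Y(x,r),\label{eq:energy}\\
\int_{B_r(x)}\min\{|u-c|^2,r\}\ge r^{n+1}/C_1\qquad\forall\,c\in\R,\label{eq:nondeg}
\end{gather}
with $C_1$ dimensional. We fix $L:=2+25\,C_1|B_1|$, and write $B_r^\pm:=B_r\cap\{\pm x_n>0\}$.

\begin{lemma}[Flatness]\label{lem:flat}
Let $(u_j,K_j)\in\M(B_{3L})$ satisfy $0\in K_j$ and $\kappa_j(0,L)\to0$. Then, up to a subsequence and a rotation, $\sup_{K_j\cap B_1}|x_n|\to0$, and there are constants $a_j^\pm$ with $|a_j^+-a_j^-|\ge4$ such that $u_j-a_j^\pm\to0$ locally uniformly in $B_1^\pm$.
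\end{lemma}

\begin{proof}
\textit{Step 1.} We may assume that $d_j:=\dist(\cdot,K_j)$ converges uniformly in $B_L$ to some $d_\infty$. By \eqref{eq:tube} with $f=1$, the open set $U:=B_L\cap\{d_\infty>0\}$ has full measure in $B_L$. Since $\int_{B_L}d_j|\nabla u_j|^2\to0$ and $u_j$ is harmonic off $K_j$, we have $\nabla u_j\to0$ locally uniformly in $U$. Being bounded in $L^2(B_L)$, $\nabla u_j$ also tends to $0$ in $L^1(B_L)$. By a diagonal argument we may assume that
\[
J(y,z):=\lim_j|u_j(y)-u_j(z)|\in[0,\infty]
\]
exists for all $y,z\in U$. It depends only on the components of $U$ containing $y$ and $z$. The classes of the equivalence relation $J=0$ are therefore open, and we call them \emph{phases}. Passing to the limit in \eqref{eq:nondeg} with $c=u_j(y)$, we get
\begin{equation}\label{eq:J}
\int_{B_r(x)}\min\{J(y,z)^2,r\}\,dz\ge r^{n+1}/C_1\qquad\text{if }x\notin U,\ B_r(x)\subset B_L,\ y\in U.
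\end{equation}
As $0\notin U$, there are at least two phases.

\medskip\noindent\textit{Step 2.} We claim that if $z_0-s\xi_0$, $z_0$ and $z_0+t\xi_0$ lie in $U$, with $s,t>0$ and $|\xi_0|=1$, then the middle point is in the phase of one of the other two. If not, there are $\tau>0$ and a neighborhood $V\subset U\times S^{n-1}$ of $(z_0,\xi_0)$ such that, for $j$ large and $(z,\xi)\in V$,
\[
|u_j(z)-u_j(z-s\xi)|>\tau\qquad\text{and}\qquad|u_j(z+t\xi)-u_j(z)|>\tau.
\]
If one of the segments $[z-s\xi,z]$, $[z,z+t\xi]$ misses $K_j$, then $\int_{-s}^t|\nabla u_j(z+h\xi)|\,dh>\tau$. By Fubini's theorem, this occurs on a subset of $V$ of measure at most $C\tau^{-1}\|\nabla u_j\|_{L^1(B_L)}\to0$. On the rest of $V$ we have $\ell_j(z,\xi)\le2L$, contradicting $\kappa_j(0,L)\to0$.

\medskip\noindent\textit{Step 3.} Any union $Q$ of phases has convex closure. Indeed, if $x,y\in Q$ and $z\in[x,y]$, there are arbitrarily small $h$ with $z+h\in U$ and $x+h,y+h\in Q$, and then $z+h\in Q$ by Step 2. In particular, if $Q$ is a single phase, $\overline Q$ and $\overline{U\setminus Q}$ are convex sets with disjoint interiors. Separating them, we see that $Q$ is the intersection of $U$ with an open half-space.

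Take two phases $U\cap H^+$ and $U\cap H^-$. A segment joining them lies in the closure of their union, so it contains a point of $\partial H^+\cap\partial H^-\cap B_L$. Since $H^+\cap H^-\cap B_L=\emptyset$, the two half-spaces are opposite, and there is no other phase.

Now \eqref{eq:J} with small $r$ shows that $B_L\setminus U\subset\partial H^+$. In particular $0\in\partial H^+$, and after a rotation the phases are $B_L^\pm$. Finally, \eqref{eq:J} with $x=0$ and $r=L$ gives $J(e_n,-e_n)^2\ge L/(C_1|B_1|)\ge25$. So we can take $a_j^\pm:=u_j(\pm e_n)$.
\end{proof}

\begin{lemma}[Decay]\label{lem:decay}
There are dimensional constants $\theta\in(0,1/4)$ and $\delta>0$ such that, if $(u,K)\in\M(B_{3Lr}(x))$, $x\in K$ and $\kappa(x,Lr)\le\delta$, then $Y(x,\theta r)\le\frac12Y(x,r)$.
\end{lemma}

\begin{proof}
By scaling let $x=0$ and $r=1$. Fix $\theta\in(0,1/4)$ and suppose that no $\delta$ works. Then there is a sequence as in Lemma \ref{lem:flat} with
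\[
Y_j(0,\theta)>\tfrac12\eps_j^2,\qquad\eps_j^2:=Y_j(0,1).
\]
We have $\eps_j>0$ by \eqref{eq:growth}, and $\eps_j\to0$ by Lemma \ref{lem:flat}. A pair of constants that is almost optimal for $Y_j(0,1)$ must be, in some order, within $o(1)$ of $a_j^+$ and $a_j^-$. So we may assume that $g_j:=\min\{|u_j-a_j^+|,|u_j-a_j^-|,1\}$ satisfies $\int_{B_1}g_j^2\le2\eps_j^2$. Set $v_j^\pm:=(u_j-a_j^\pm)/\eps_j$. By \eqref{eq:two} and the Sobolev inequality in $BV$,
\begin{equation}\label{eq:bounds}
\int_{B_{1/2}}|\nabla v_j^\pm|^2+\big\|g_j^2/\eps_j^2\big\|_{L^{n/(n-1)}(B_{1/2})}\le C.
\end{equation}
On each compact subset of $B_1^\pm$, for $j$ large, $v_j^\pm$ is harmonic and $|v_j^\pm|=g_j/\eps_j$. Hence, along a subsequence, $v_j^\pm\to v^\pm$ in $C^1_{\rm loc}(B_1^\pm)$, with $\|v^\pm\|_{W^{1,2}(B_{1/2}^\pm)}\le C$.

Take $\varphi\in C_c^\infty(B_{1/2})$ and $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. Proposition \ref{prop}(i) with $\phi=\varphi\,\chi(u_j-a_j^\pm)$ gives
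\[
\int\chi(u_j-a_j^\pm)\,\nabla v_j^\pm\cdot\nabla\varphi=-\eps_j\int\varphi\,\chi'(u_j-a_j^\pm)\,|\nabla v_j^\pm|^2\to0.
\]
The integrand on the left is bounded in $L^2$ and converges a.e.\ to $\mathbf 1_{B_{1/2}^\pm}\nabla v^\pm\cdot\nabla\varphi$. Thus $\int_{B_{1/2}^\pm}\nabla v^\pm\cdot\nabla\varphi=0$ for all such $\varphi$. It follows that the even reflection of $v^\pm$ is harmonic in $B_{1/2}$, and so $|v^\pm|+|\nabla v^\pm|\le C$ in $B_{1/4}$.

For $j$ large, the constants $b_j^\pm:=a_j^\pm+\eps_jv^\pm(0)$ are admissible in the definition of $Y_j(0,\theta)$. Let $h_j:=\min\{|u_j-b_j^+|,|u_j-b_j^-|,1\}$. Since $h_j\le g_j+C\eps_j$, the functions $h_j^2/\eps_j^2$ are equi-integrable in $B_{1/2}$ by \eqref{eq:bounds}. They converge pointwise in $B_\theta^\pm$ to $|v^\pm-v^\pm(0)|^2\le C\theta^2$. Therefore
\[
\frac12\le\limsup_j\frac{Y_j(0,\theta)}{\eps_j^2}\le\lim_j\frac1{\theta^{n+1}}\int_{B_\theta}\frac{h_j^2}{\eps_j^2}\le C\theta.
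\]
As $C$ does not depend on $\theta$, this is impossible for $\theta$ small.
\end{proof}

It remains to put the scales together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta,\delta$ be as in Lemma \ref{lem:decay}, and set $A:=2\theta^{-n-1}$ and $r_0:=1/(5L)$. Given $p\ge1$, to be chosen, fix an integer $m\ge A^p$ and let $q:=p/m\le1$.

\medskip\noindent\textit{Step 1.} Let $x\in K\cap B_1$ and $r\le r_0$. For $y\in K\cap B_r(x)$, let $N(y)$ be the number of indices $0\le i<m$ with $\kappa(y,L\theta^ir)>\delta$. Lemma \ref{lem:carl} with $R=Lr$ gives $\int_{B_r(x)}N\,d\sigma\le Cr^{n-1}$. Using \eqref{eq:growth} for these indices and Lemma \ref{lem:decay} for the others, we get
\[
Y(y,\theta^mr)\le2^{-m}A^{N(y)}Y(y,r)\le2^{n+1}2^{-m}A^{N(y)}Y(x,2r).
\]
Since $0\le N\le m$, convexity gives $A^{qN}=(A^p)^{N/m}\le1+\frac NmA^p\le1+N$. Hence
\[
\int_{B_r(x)}Y(y,\theta^mr)^q\,d\sigma(y)\le C\,2^{-p}\,r^{n-1}\,Y(x,2r)^q,
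\]
where $C$ does not depend on $p$ or $m$. For $\rho+r\le1$, we integrate this with respect to $d\sigma(x)$ over $B_{\rho+r}$. By Fubini's theorem and Proposition \ref{prop}(iii), a dimensional choice of $p$ gives
\begin{equation}\label{eq:iter}
\int_{B_\rho}Y(y,\theta^mr)^q\,d\sigma(y)\le\frac12\int_{B_{\rho+r}}Y(x,2r)^q\,d\sigma(x).
\end{equation}

\medskip\noindent\textit{Step 2.} Let $\lambda:=\theta^m/2$ and $r_k:=\lambda^kr_0$. By \eqref{eq:iter} with $r=r_k/2$ and $\rho=3/4+r_{k+1}$, the numbers
\[
I_k:=\int_{B_{3/4+r_k}}Y(x,r_k)^q\,d\sigma(x)
\]
satisfy $I_{k+1}\le I_k/2$, so $I_k\le C2^{-k}$. Since $Y$ is bounded, $Y\le CY^q$. Thus \eqref{eq:tube} with $t=r_k/4$ and \eqref{eq:energy} yield
\begin{equation}\label{eq:final}
\int_{B_{1/2}\cap\{d<r_k/4\}}|\nabla u|^2\le C\int_{B_{3/4}}Y(x,r_k)\,d\sigma(x)\le C2^{-k}.
\end{equation}
On the other hand, $|\nabla u|^2$ is subharmonic off $K$, so Proposition \ref{prop}(ii) implies $|\nabla u|^2\le C\lambda^{-k}$ in $B_{1/2}\cap\{d\ge r_{k+1}/4\}$. Define $\alpha>0$ by $\lambda^{-\alpha}=3/2$, and split $B_{1/2}\setminus K$ into the set $\{d\ge r_0/4\}$ and the layers $\{r_{k+1}/4\le d<r_k/4\}$. By \eqref{eq:final},
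\[
\int_{B_{1/2}\setminus K}|\nabla u|^{2+2\alpha}\le C+C\sum_{k\ge0}\lambda^{-\alpha k}2^{-k}=C+C\sum_{k\ge0}\Big(\frac34\Big)^k.
\]
This proves the theorem with $\bar\gamma=1+\alpha$.
\end{proof}

\end{document}
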